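\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\G{\operatorname{G}}
\newcommand\dn{\mathrm d}
\newcommand\wt{\operatorname{wt}}
\newcommand\df{\operatorname{def}}
\newcommand\sym[1]{[\![#1]\!]}
\newcommand\sQ{\mathsf Q}
\newcommand\sK{\mathsf K}
\newcommand\sB{\mathsf B}
\newcommand\sN{\mathsf N}
\newcommand\sR{\mathsf R}
\newcommand\sP{\mathsf P}
\newcommand\sD{\mathsf D}
\newcommand\standing[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{Mesh vectors and the canonical basis\\for spin blocks of bar-weight $2$}
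\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fayers's formula for the canonical basis coefficients of bar-weight $2$ in the level-$1$ Fock space of type $A^{(2)}_{2n}$. A degree criterion reduces the formula to the statement that certain explicit vectors span a weight space of the basic representation. To prove this we arrange the partitions in a block into a word. The formula then describes the meshes of the word, and the main step in the induction becomes a braid move.
\end{abstract}

\tableofcontents

\section{Introduction}

Decomposition numbers for symmetric groups are unknown in general, but in blocks of defect $2$ they are given by a formula of Richards \cite{rich}. For spin representations in odd characteristic $2n+1$, Leclerc and Thibon \cite{lt} proposed a connection between decomposition numbers and the canonical basis of the basic $U_q(A^{(2)}_{2n})$-module, written in the standard basis of the Fock space of Kashiwara, Miwa, Petersen and Yung \cite{kmpy}. Fayers \cite{f} found this basis in all blocks of bar-weight $1$ and $2$. His formula in bar-weight $2$ resembles Richards's, except that up to three vectors in each block have a special form. The canonical basis has since been found for RoCK blocks \cite{f2}, where it leads to actual decomposition numbers \cite{fkm}.

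The purpose of this paper is to give a simpler proof of the bar-weight $2$ formula (Theorem~\ref{main}). The only other proof we know of is the one in \cite{f}, which is an induction on the bar-core. It starts from all the staircase cores, for which twenty-three families of vectors are tabulated. The inductive step follows leg lengths, colours, dominance and six special partitions from one block to the next, and then examines the possible patterns of coefficients, with a separate analysis for each special vector.

We also use induction on the core, but make three changes.
\begin{enumerate}
\item We do not follow the bar involution through the induction. A vector in the basic representation which is congruent to a partition modulo $q$ is canonical as soon as its norm has small enough degree (Proposition~\ref{degree}). So we only have to identify a subspace, and may rescale and combine vectors freely.
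\item We list the partitions in a block in a \emph{word}, whose shape is determined by $n+1$ integers. All the combinatorial notions in the theorem are read off from this word once and for all. Passing to the next core leaves the word alone or changes it by a braid move, with one exception. A single calculation with three letters then deals with all the vectors, including the special ones.
\item The exception is the addition of a part $1$ to the core, a step which is avoided in \cite{f}. Working with subspaces makes this step short, and so the only base case is the empty core.
\end{enumerate}
We also obtain the formula in bar-weight $1$, and the exact powers of $q$ in bar-weight $2$ without a separate parity theorem.

From \cite{f} we take the definitions, including the explicit form of the Fock space action, but no other results. Several ideas do come from there. Lemma~\ref{dom} is a version of Fayers's comparability result, the action on three exceptional partitions in Section~\ref{regsec} appears in \cite[\S8]{f}, and he too builds base cases from bar-weight $1$. The method of pairs of blocks is due to Scopes \cite{sc}, Kessar \cite{ke} and Kessar--Schaps \cite{ks}. Our degree criterion is a variant of Kashiwara's use of norms to recognise canonical basis vectors \cite{ka}, combined with the relation between the Shapovalov form and the defect familiar from \cite{bk}. Meshes attached to braid words are used for other purposes in \cite{nv}, and a related geometric picture of $q$-decomposition numbers in type $A^{(1)}$ is given in \cite{cmt}.

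\section{Combinatorial background}

\standing{We fix $n\gs1$ and put $h=2n+1$. All congruences of integers are modulo $h$.}

\subsection{Partitions and cores}

A partition $\la$ is \emph{$h$-strict} if its only repeated positive parts are multiples of $h$. All our partitions are $h$-strict. We call $\la$ \emph{restricted} if $\la_r-\la_{r+1}\ls h$ for all $r$, with strict inequality when $\la_r\equiv0$. We write $\sqcup$ and $\setminus$ for inserting and deleting parts. For partitions of the same size, the \emph{dominance order} is given by $\mu\trianglelefteq\la$ if, for each $z\gs0$, $\la$ has at least as many nodes to the right of column $z$ as $\mu$ does.

The \emph{residue} of a node in column $c$ is the smaller of the residues of $c-1$ and $-c$ modulo $h$. A node of residue $i$ is an \emph{$i$-node}. It is \emph{addable} (or \emph{removable}) for $\la$ if it can be added to (or removed from) $\la$, possibly along with other $i$-nodes, to give an $h$-strict partition.

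We identify a partition with the formal sum of symbols $\sym c$ over its parts $c$, with the convention $\sym{-c}=-\sym c$. For $c>n$, \emph{removing an $h$-bar with position $c$} means subtracting $\sym c-\sym{c-h}$, provided the result is an $h$-strict partition. Thus either a part $c\gs h$ is lowered by $h$, or the parts $c$ and $h-c$ are deleted. The expression $\sym c-\sym{c-h}$ is unchanged when $c$ is replaced with $h-c$, and we put $c^*=\max\{c,h-c\}$.

Removing as many $h$-bars as possible from $\la$ leaves its \emph{$h$-bar-core}, or simply \emph{core}. The number of bars removed is the \emph{bar-weight} of $\la$, and their positions are the \emph{bar positions} of $\la$. A partition is determined by its core and bar positions. We write $\omega(\la)$ for the number of bar positions less than $h$, and $\cP_{\tau,w}$ for the set of partitions with core $\tau$ and bar-weight $w$.

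\subsection{The abacus}

Suppose $\tau$ is a core. Place a \emph{bead} at $0$, at each part of $\tau$, and at $-x$ for each $x>0$ which is not a part of $\tau$. The other integers are \emph{gaps}, and the residue classes modulo $h$ are \emph{runners}. Since $\tau$ is a core, $c-h$ is a bead whenever $c$ is. So each runner is described by its \emph{first gap}, meaning its least gap. The first gap on runner $0$ is $h$, and the other first gaps come in pairs $\{g,h-g\}$. Hence exactly $n+1$ first gaps exceed $n$, and we write
\[
\Pi(\tau)=\{p_0>p_1>\dots>p_n\}
\]
for the set of these. Let $\ell(c)$ be the number of elements of $\Pi(\tau)$ greater than $c$. Considering each runner in turn, we see that
\begin{equation}\label{window}
\text{for $c>n$, the interval $(c-h,c]$ contains exactly $\ell(c)$ beads.}
\end{equation}
In particular $p_\gamma=h$, where $\gamma=\Gamma(\tau)$ is the number of parts of $\tau$ less than $h$.

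Adding a bar moves a bead one step along its runner, with a mirror move on the opposite runner. So $\cP_{\tau,1}$ consists of partitions $\tau(0),\dots,\tau(n)$, where $\tau(j)$ has bar position $p_j$. To add two bars we can use two different pairs of runners, move one bead twice, or move two beads on the same runner. So $\cP_{\tau,2}$ consists of the following $\frac12(n+1)(n+4)$ partitions:
\[
\begin{array}{lll}
{[r,j]}&\text{with bar positions }p_r,\ p_j&(0\ls r<j\ls n),\\
{[j]^+}&\text{with bar positions }p_j,\ p_j+h&(0\ls j\ls n),\\
{[j]^-}&\text{with bar positions }p_j,\ (p_j-h)^*&(0\ls j\ls n).
\end{array}
\]
This includes $[\gamma]^+=\tau\sqcup(2h)$ and $[\gamma]^-=\tau\sqcup(h,h)$.

\subsection{Reflections}

Fix a residue $i$. A \emph{cell} is a pair $\{c,c+1\}$ with $c\equiv i$ or $-i-1$ if $i\gs1$, or a triple $\{mh-1,mh,mh+1\}$ if $i=0$. Let $s=s_i$ be the permutation of $\mathbb Z$ which reverses each cell and fixes all other integers. It commutes with negation and with translation by $h$, and it preserves the order of any two integers not in the same cell. Define $s\la$ by applying $s$ to the parts of $\la$, except that when $i=0$ the part $1$ is deleted if present and inserted if absent.

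\begin{lemma}\label{refl}\leavevmode
\begin{enumerate}
\item If $\la$ has no removable $i$-nodes, then $s\la$ is obtained by adding all its addable $i$-nodes.
\item If $\la$ has core $\si$, then $s\la$ has core $s\si$, and its bar positions are the integers $(sc)^*$ for the bar positions $c$ of $\la$.
\item A core cannot have both addable and removable $i$-nodes. Every non-empty core equals $s_i\si$ for some $i$ and some smaller core $\si$ with an addable $i$-node.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding and removing $i$-nodes moves parts within their cells, so we can check (1) one cell at a time. For $i\gs1$ it is clear. For $i=0$ there is no part $1$, and the parts in a positive cell, if any, are $((mh)^r,mh-1)$ for some $r\gs0$; these become $(mh+1,(mh)^r)$.

On formal sums, $s$ acts by $\sym c\mapsto\sym{sc}$, followed by adding $\sym1$ if $i=0$. This is an involution on partitions which commutes with removing bars, giving (2).

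On the abacus of a core, take two runners interchanged by $s$. Among the cells meeting them, those with a bead at one end only all have it at the same end, because the beads on each runner form an initial segment. This gives the first statement in (3). For the second, choose $i$ so that the core has a removable $i$-node, and apply $s_i$.
\end{proof}

\section{The $q$-Fock space}

\subsection{The action and the canonical basis}

We recall the set-up from \cite{kmpy,lt}, numbering the residues as in \cite{f}. The quantum group $U_q(A^{(2)}_{2n})$ has generators $e_i,f_i$ and simple roots $\alpha_i$, for $0\ls i\ls n$. The invariant form satisfies $(\alpha_i,\alpha_i)=2d_i$, where $d_0=1$, $d_n=4$ and $d_i=2$ otherwise. We put $q_i=q^{d_i}$. The null root is $\delta=2\alpha_0+\dots+2\alpha_{n-1}+\alpha_n$, and $(\Lambda_0,\delta)=2$.

The \emph{Fock space} $\cF$ is an integrable module over $\mathbb Q(q)$ with the $h$-strict partitions as a basis. The weight $\wt\la$ is obtained from $\Lambda_0$ by subtracting $\alpha_i$ for each $i$-node of $\la$, and $\langle\alpha_i^\vee,\wt\la\rangle$ is the number of addable $i$-nodes minus the number of removable $i$-nodes. A partition in $\cP_{\tau,w}$ has weight $\wt\tau-w\delta$. By \cite[Theorem~5]{my}, the weight determines the core and the bar-weight.

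In the form given in \cite[\S3.1]{f}, the divided powers act by
\begin{equation}\label{action}
f_i^{(k)}\la=\sum_\mu q_i^{N(\la,\mu)}\prod_m\bigl(1-(-q^2)^{b_m(\la)}\bigr)\,\mu,
\end{equation}
where $\mu$ runs over the partitions obtained by adding $k$ $i$-nodes to $\la$. Each added node contributes to $N(\la,\mu)$ the number of addable $i$-nodes of $\mu$ to its left, minus the number of removable $i$-nodes of $\la$ to its left. The product is over those $m\gs1$ for which a node is added in column $mh+1$ but not in column $mh$, and $b_m(\la)$ is the multiplicity of $mh$ in $\la$. In the situation of Lemma~\ref{refl}(1) the exponent is $0$ and the product is empty, so
\begin{equation}\label{addall}
f_i^{(k)}\la=s_i\la\quad\text{if $\la$ has $k$ addable and no removable $i$-nodes.}
\end{equation}

Let $V$ be the submodule generated by the empty partition $\varnothing$, and $V_{\tau,w}$ its weight space of weight $\wt\tau-w\delta$. By Lemma~\ref{refl}(3) and \eqref{addall}, every core lies in $V$, and its weight is conjugate to $\Lambda_0$ under the Weyl group.

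The \emph{bar involution} on $V$ sends $q$ to $q^{-1}$, fixes $\varnothing$, and commutes with the $e_i$ and $f_i$. The \emph{canonical basis} of $V$ consists of bar-invariant weight vectors $\G(\mu)=\sum_\la\dn_{\la\mu}\la$, one for each restricted $\mu$. By \cite[\S4]{lt}, $\dn_{\mu\mu}=1$, while for $\la\ne\mu$ the coefficient $\dn_{\la\mu}$ lies in $q\mathbb Z[q]$ and vanishes unless $\la\rhd\mu$.

Finally, $\cF$ has a symmetric bilinear form \cite[\S5]{lt} for which distinct partitions are orthogonal, and
\begin{equation}\label{form}
(\la,\la)=\prod_{m\gs1}\prod_{r=1}^{b_m(\la)}\bigl(1-(-q^2)^r\bigr),\qquad
(f_iu,v)=q_i^{\langle\alpha_i^\vee,\wt u\rangle-1}(u,e_iv)
\end{equation}
for weight vectors $u,v$.

\subsection{A degree criterion}

The \emph{defect} of a weight $\nu$ is $\df\nu=\frac12\bigl((\Lambda_0,\Lambda_0)-(\nu,\nu)\bigr)$. The weight of a core has defect $0$, so
\begin{equation}\label{defect}
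\df(\wt\tau-w\delta)=2w,\qquad\df(\nu-\alpha_i)=\df\nu+d_i\bigl(\langle\alpha_i^\vee,\nu\rangle-1\bigr).
\end{equation}

\begin{propn}\label{degree}
Suppose $v\in V_{\tau,w}$ has coefficients in $\mathbb Z[q]$ and is congruent to a partition $\mu$ modulo $q$. If $(v,v)$ has degree at most $4w$, then $\mu$ is restricted and $v=\G(\mu)$.
\end{propn}

\begin{proof}
Rescale the form on each weight space by $q^{-\df}$. By \eqref{form} and \eqref{defect}, $e_i$ and $f_i$ are adjoint for the rescaled form. A bar-invariant vector is a combination, with bar-invariant coefficients, of vectors $f_{i_1}\cdots f_{i_r}\varnothing$. So the rescaled form takes bar-invariant values on pairs of bar-invariant vectors.

Now let $C$ be the Gram matrix, for the original form, of the canonical basis of $V_{\tau,w}$. Its entries are polynomials, $C(0)$ is the identity matrix $I$, and we have just shown that $C(q)=q^{4w}C(q^{-1})$. Hence $C$ equals $q^{4w}I$ plus terms of lower degree.

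Write $v=\sum_\nu c_\nu\G(\nu)$. By unitriangularity $c_\nu\in\mathbb Z[q]$, and $c_\nu(0)=\delta_{\mu\nu}$. Let $m$ be the largest degree of any $c_\nu$. The coefficient of $q^{4w+2m}$ in $(v,v)$ is the sum of the squares of the coefficients of $q^m$ in the $c_\nu$, which is non-zero. So $m=0$, and the result follows.
\end{proof}

The following rescaling will make our formul\ae{} uniform:
\[
t=q^2,\qquad\tilde\la=q^{\omega(\la)}\la.
\]

\section{Scopes--Kessar pairs}\label{pairsec}

\standing{In this section $\si$ is a core with $k\gs1$ addable $i$-nodes, $s=s_i$, $\tau=s\si$ and $f=f_i^{(k)}$.}

The weights of $V_{\si,w}$ and $V_{\tau,w}$ are interchanged by the $i$th simple reflection, so $f$ gives an isomorphism $V_{\si,w}\to V_{\tau,w}$. We call the pair $(\si,\tau)$ \emph{singular} if $i=0$ and $k=1$, and \emph{regular} otherwise. A regular pair is \emph{critical} if either $1\ls i<n$ and $k=1$, or $i=0$ and $k=3$. A partition with core $\si$ is \emph{exceptional} if it has a removable $i$-node.

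\begin{lemma}\label{gaps}
Suppose $(\si,\tau)$ is regular.
\begin{enumerate}
\item No cell contains two first gaps of $\si$. Hence $s$ gives an increasing bijection $\Pi(\si)\to\Pi(\tau)$, and $\Gamma(\si)=\Gamma(\tau)$.
\item Consider pairs of first gaps $(g,g')$ of $\si$ such that $g'>0$ and $g,g'+h$ lie in the same cell. If $(\si,\tau)$ is critical there is exactly one, and it has the form $(c,c+1-h)$ with $c>h$. Otherwise there are none.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $i\gs1$. Counting addable nodes shows that the first gaps $g\equiv i$ and $g'\equiv i+1$ satisfy $g+1-g'=kh$ if $i<n$, and $g+1-g'=2kh$ if $i=n$. The same relation holds for the mirror pair $(h-g',h-g)$ on runners $-i-1$ and $-i$. When $g+1-g'=h$, exactly one of $g'$ and $h-g=1-g'$ is positive.

If $i=0$ then $k=2m-1$ for some $m\gs2$, and the first gaps on runners $-1,0,1$ are $mh-1$, $h$ and $(1-m)h+1$.

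The statements about cells follow in both cases. Finally, $s$ takes the first gaps of $\si$ to those of $\tau$, preserves their order, and fixes $h$.
\end{proof}

\begin{lemma}\label{exc}
Suppose $(\si,\tau)$ is regular and $\la\in\cP_{\si,w}$ with $w\ls2$.
\begin{enumerate}
\item If $\la$ is exceptional, then $w=2$, the pair is critical, and $\la$ is obtained by adding one node to the unique core of weight $\wt\la+\alpha_i$.
\item If $\la$ is not exceptional, then $f\tilde\la=\widetilde{s\la}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{defect}, removing one $i$-node from $\la$ gives a partition of bar-weight $w-\frac12d_i(k+1)$. This is a non-negative integer, which proves (1).

For (2), $f\la=s\la$ by \eqref{addall}. Also $\omega(s\la)=\omega(\la)$ unless $i=0$ and $\la$ has a bar position $h\pm1$. By the previous proof this happens only for $k=3$ and $\la=\si\sqcup(2h-1,1)$, which is exceptional.
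\end{proof}

If $(\si,\tau)$ is singular, then $\si$ has no parts congruent to $0$ or $\pm1$, and $\tau=\si\sqcup(1)$. The set $\Pi(\tau)$ is obtained from $\Pi(\si)$ by replacing $h-1,h$ with $h,h+1$, and $\Gamma(\tau)=\Gamma(\si)+1$. For any $\nu$ with no parts congruent to $0$ or $\pm1$ and any $m\gs1$, \eqref{action} gives
\begin{equation}\label{sing}
\begin{gathered}
f_0\nu=\nu\sqcup(1),\qquad f_0\bigl(\nu\sqcup(mh-1,1)\bigr)=q^{-1}\,\nu\sqcup(mh,1),\\
f_0\bigl(\nu\sqcup(mh)\bigr)=\nu\sqcup(mh,1)+(1+q^2)\,\nu\sqcup(mh+1).
\end{gathered}
\end{equation}

\section{Blocks of bar-weight $1$}

The next result is the formula of \cite[\S5]{f}, with the partitions numbered in the opposite order. Its proof is a model for the one in bar-weight $2$.

\begin{thm}\label{wt1}
Suppose $\tau$ is a core. The vectors $\tilde\tau(j)+t\tilde\tau(j-1)$ for $1\ls j\ls n$ form a basis of $V_{\tau,1}$. Moreover, $\G(\tau(j))$ equals $\tau(j)+q\,\tau(j-1)$ if $j=\Gamma(\tau)+1$, and $\tau(j)+q^2\tau(j-1)$ otherwise.
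\end{thm}

\begin{proof}
For $\tau=\varnothing$ we have $\tau(j)=(h-j,j)$. The given vectors are multiples of $f_0(h-1)$ and of $f_r(h-r-1,r)$ for $1\ls r<n$, so they lie in $V$. They span $V_{\varnothing,1}$ because $(h)$ is not restricted.

Now take a pair $(\si,\tau)$ and put $\gamma=\Gamma(\si)$. If the pair is regular, then $f\tilde\si(j)=\tilde\tau(j)$ for all $j$ by Lemmas~\ref{gaps} and~\ref{exc}. If it is singular, then by \eqref{sing} the same holds for $j\neq\gamma$, while
\[
f\tilde\si(\gamma)=\tilde\tau(\gamma)+\bigl(\tilde\tau(\gamma+1)+t\tilde\tau(\gamma)\bigr).
\]
So $f$ maps the span of the given vectors for $\si$ into the corresponding span for $\tau$. The first statement follows by induction, comparing dimensions. The vectors in the second statement are multiples of those in the first. Their norms are $1+q^4$ or $1+q^2+q^4$, so Proposition~\ref{degree} applies.
\end{proof}

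\section{Blocks of bar-weight $2$}

\standing{In this section $\tau$ is a core, $\Pi=\Pi(\tau)$ and $\gamma=\Gamma(\tau)$. The bar positions of a partition in $\cP_{\tau,2}$ are written $a\ls b$.}

\subsection{The main theorem}

We begin with the definitions from \cite[\S6]{f}. Suppose $\la\in\cP_{\tau,2}$. The \emph{leg length} of a bar position $c$ is the number of common parts of $\la$ and $\tau$ strictly between $|c-h|$ and $c$, plus $h-c$ if $c<h$. Let $\partial\la$ be the absolute difference of the two leg lengths, and $l$ the smaller one. The \emph{colour} of $\la$ is defined as follows.
\begin{itemize}
\item If $\partial\la\gs2$, or if $\partial\la=1$ and $b>h$, then $\la$ is \emph{grey}.
\item Suppose $\partial\la=0$ and $\la$ has a \emph{$2h$-bar}, meaning that $a<b$ and either $b-a=h$ or $a+b=2h$. Let $L$ be the number of common parts of $\la$ and $\tau$ strictly between $|b-2h|$ and $b$, plus $2h-b$ if $b<2h$. Then $\la$ is \emph{black} if $L+2\gamma$ is $0$ or $3$ modulo $4$, and \emph{white} otherwise.
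\item In the remaining cases $\la$ is \emph{black} if $l+\gamma$ is odd, and \emph{white} otherwise.
\end{itemize}
There are up to six \emph{special} partitions, for which \cite{f} uses the symbols of chess pieces.
\begin{itemize}
\item Let $x<y<\cdots$ be the integers $z\in\{1,\dots,n\}$ with $z,h-z\notin\tau$. Put $\sQ=\tau\sqcup(h-x,h-y,y,x)$ if $\gamma\ls n-2$, and $\sK=\tau\sqcup(h,h-x,x)$ if $\gamma\ls n-1$.
\item Put $\sB=\tau\sqcup(h,h)$.
\item If $\gamma\ls n-1$, put $\sN=\tau\sqcup(c,2h-c)$, where $c>h$ is least with $c,2h-c\notin\tau$.
\item Put $\sR=\tau\sqcup(c+h,h)\setminus(c)$, where $c$ is the least part of $\tau\sqcup(h)$ with $c+h\notin\tau$.
\item If $\gamma\gs1$, put $\sP=\tau\sqcup(c',c)\setminus(c'-h,c-h)$, where $c<c'$ are least such that $c,c'\notin\tau$, $c-h\in\tau$ and $c'-h\in\tau\sqcup(c)$.
\end{itemize}
Write $S_d(\mu,\nu)$ for the sum of all $\la\in\cP_{\tau,2}$ with $\mu\lhd\la\lhd\nu$ and $\partial\la=d$.

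\begin{thm}[Fayers]\label{main}
Suppose $\mu\in\cP_{\tau,2}$ is restricted.
\begin{enumerate}
\item If $\mu\neq\sQ,\sK,\sB$, then some partition in $\cP_{\tau,2}$ with the same $\partial$-value and colour as $\mu$ strictly dominates $\mu$. If $\mu^+$ is the least dominant such partition, then
\[
\dn_{\la\mu}=
\begin{cases}
1&\text{if }\la=\mu\\
q^{2+\omega(\la)-\omega(\mu)}\in\{q,q^2\}&\text{if }\mu\lhd\la\lhd\mu^+\text{ and }|\partial\la-\partial\mu|=1\\
q^{4+\omega(\la)-\omega(\mu)}\in\{q^3,q^4\}&\text{if }\la=\mu^+\\
0&\text{otherwise.}
\end{cases}
\]
\item If $\mu$ is one of $\sQ,\sK,\sB$, then $\G(\mu)$ is given by
\begin{align*}
\G(\sQ)&=\sQ+qS_2(\sQ,\sK)+q\sK+q^2\sB+(q^3+q)S_2(\sK,\sN)+(q^5+q^3)\sN,\\
\G(\sK)&=\sK+q\sB+q^2S_2(\sK,\sN)+(q^4+q^2)\sN+q^2S_1(\sN,\sR)+q^3\sR,\\
\G(\sB)&=\sB+(q^3+q)S_1(\sB,\sR)+q^2\sR+q^2S_1(\sR,\sP)+q^4\sP.
\end{align*}
\end{enumerate}
\end{thm}

\subsection{The word of a block}

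List the partitions in $\cP_{\tau,2}$ in increasing order of $b$, breaking ties in increasing order of $a$. We call this list the \emph{word} of the block, and its entries \emph{letters}.

\emph{Row $r$} consists of the letters with $b=p_r$. These are the $[r,j]$ for $j>r$, together with $[r]^-$ if $r\ls\gamma$. The other letters are \emph{singles}. They have $(a,b)=(g^*,g+h)$, one for each positive first gap $g$. A letter is \emph{lower} if $b\ls h$ and \emph{upper} otherwise. So the word begins with the lower rows $n,\dots,\gamma$, ending in $\sB=[\gamma]^-$. It continues with the upper rows $\gamma-1,\dots,0$, among which the singles are interspersed.

For a letter $\la$, let $m(\la)$ be the number of $p\in\Pi$ with $a<p<b$. Put $\epsilon(\la)=1$ if $b-a>h$ or $a+b<2h$, and $\epsilon(\la)=0$ otherwise. The letters $[j]^\pm$ satisfy $b-a=h$ or $a+b=2h$, and have $\epsilon=0$. The letters $[r,j]$ satisfy neither equation.

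\begin{lemma}\label{shape}
We have $\partial\la=m(\la)+\epsilon(\la)$ for every letter $\la$. Moreover:
\begin{enumerate}
\item The $\partial$-values along row $r$ are $n-r,n-r-1,\dots$, ending in $1$ if $r>\gamma$ and in $0$ if $r\ls\gamma$. Apart from $\sB$, a non-empty row has at most one letter which is not grey. This has $\partial=1$ if $r\gs\gamma$ and $\partial=0$ if $r<\gamma$, and it is black if and only if $r+\gamma$ is odd.
\item A single with $a=p_j$ has $\partial=j-\ell(b)$, where $\ell(b)$ is the number of rows after it. If $\partial=0$, then it is $[j]^+$ with $j\ls\gamma$, and it is black if and only if $j+\gamma$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n<c<h$, the interval $(c-h,h-c)$ contains exactly $h-c$ beads. So by \eqref{window}, the leg length of a bar position $c$ is $\ell(c)$, with two corrections.
\begin{itemize}
\item We subtract $1$ if $c$ or $h-c$ is a part of $\tau$. This happens only for $\la=[r]^-$ with $r<\gamma$ and $c=a$.
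\item We subtract the number of parts of $\tau$ in $(|c-h|,c)$ which are missing from $\la$. There is such a part only for $\la=[r,j]$ and $c=p_j$, namely $p_r-h$. It lies in the interval exactly when $\epsilon(\la)=0$.
\end{itemize}
Hence the leg lengths are $r$ and $j-1+\epsilon(\la)$ for $\la=[r,j]$. They are $r$ and $\ell(a)-1$ for $[r]^-$ with $r<\gamma$, they are $\ell(b)$ and $j$ for a single with $a=p_j$, and they are both $\gamma$ for $\sB$. This gives the formula for $\partial$.

If $r\gs\gamma$, then $\epsilon([r,j])=1$. If $r<\gamma$, then $\epsilon([r,j])=1$ exactly when $p_j<(p_r-h)^*$. So
\begin{equation}\label{beforeafter}
\partial[r,j]=j-r-1\ \text{ if $[r,j]$ follows $[r]^-$ in row $r$,}\qquad\partial[r,j]=j-r\ \text{ otherwise,}
\end{equation}
and $[r]^-$ takes the missing value.

The colour of $[r,r+1]$ is read off from its smaller leg length $r$. An upper letter $[j]^\pm$ with $\partial=0$ has $a\gs h$, since otherwise $h$ would be counted by $m$. So $b=a+h$, and $L$ is the sum of the two leg lengths, plus $1$ if $a$ is a common part of $\la$ and $\tau$. Thus $L=2j$ for $[j]^+$ and $L=2j+1$ for $[j]^-$, which gives the remaining colours.
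\end{proof}

\begin{lemma}\label{dom}
If $\mu$ precedes $\la$ and $|\partial\la-\partial\mu|\ls1$, then $\mu\lhd\la$.
\end{lemma}

\begin{proof}
Let $a,b$ be the bar positions of $\mu$, and $a',b'$ those of $\la$. Writing $x_+=\max\{x,0\}$, a bar with position $c$ adds
\[
(c-z)_+-(c-h-z)_++(h-c-z)_+
\]
nodes to the right of column $z$. As a function of a real variable $c\gs h/2$, this has slope $1$ on the interval $I_z=(\max\{z,h-z\},\,h+z)$ and slope $0$ elsewhere. So $\mu\lhd\la$ if $a\ls a'$, and we may assume $a'<a\ls b<b'$.

If $a+b\ls2h\ls a'+b'$, then $a\ls h$, and $c\mapsto2h-c$ maps $(a',a)\cap I_z$ into $(b,b')\cap I_z$. So again $\mu\lhd\la$.

Otherwise we show that $\partial\la\gs\partial\mu+2$, a contradiction. If $\mu=[r,j]$, then $m(\la)\gs m(\mu)+2$ and $\epsilon(\la)\gs\epsilon(\mu)$. If $\mu=[j]^\pm$, then $m(\la)\gs m(\mu)+1$, $\epsilon(\mu)=0$ and $\epsilon(\la)=1$.
\end{proof}

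The upper letters with $a=h$ are $[\gamma]^+$ and the $[r,\gamma]$ for $r<\gamma$. Call them $y_1,\dots,y_{\gamma+1}$, in the order in which they occur.

\begin{lemma}\label{line}
Suppose an upper letter $\la$ is preceded by exactly $j$ of $y_1,\dots,y_{\gamma+1}$. Then
\[
\begin{array}{ll}
\partial\la\gs j+|\Pi\cap(a,h]|\gs j+1&\text{if }a<h,\\
\partial\la=j&\text{if }a=h,\\
\partial\la\ls j-2&\text{if }a>h.
\end{array}
\]
In particular $\partial y_j=j-1$.
\end{lemma}

\begin{proof}
Put $\eta=1$ if $b>2h$, and $\eta=0$ otherwise. If $a\ls h$, then $j=|\Pi\cap(h,b)|+\eta$ and $\epsilon(\la)\gs\eta$, with equality when $a=h$.

If $a>h$, then $j=|\Pi\cap(h,b]|+\eta$. Either both $a$ and $b$ lie in $\Pi$ and $\eta\gs\epsilon(\la)$, or one of them does and $\eta=1$, $\epsilon(\la)=0$. In each case Lemma~\ref{shape} gives the result.
\end{proof}

\begin{lemma}\label{special}
Whenever they are defined, the special partitions are located as follows.
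\begin{enumerate}
\item $\sQ=[\gamma+1,\gamma+2]$ and $\sK=[\gamma,\gamma+1]$ are the last two lower letters with $\partial=1$.
\item $\sN$ is the first upper letter with $\partial\ls1$. It has $\partial=1$ and $a<h$.
\item $\sR=y_1$ is the first upper letter with $\partial=0$, and it is black.
\item $\sP$ is the first white upper letter, and it has $a>h$. If $\gamma=0$, there is no white upper letter.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $1\ls x\ls n$. Then $x,h-x\notin\tau$ if and only if $h-x\in\Pi$, which gives (1).

Similarly, $h+x,h-x\notin\tau$ if and only if one of $h\pm x$ lies in $\Pi$. So $\sN$ has bar positions $h-x$ and $h+x$, where $x=\min_{j\neq\gamma}|p_j-h|$, and $\partial\sN=1$. No upper letter has $b<h+x$. Hence any earlier upper letter lies in the same row as $\sN$, and has $\partial\gs2$.

Omitting any $p_r$ with $r<0$, the bar positions of $\sR$ are $h$ and $\min\{p_{\gamma-1},2h\}$. So (3) follows from Lemmas~\ref{shape} and~\ref{line}.

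By Lemma~\ref{shape}, a white upper letter either ends a row $r\ls\gamma-2$ or is a single $[j]^+$ with $j\ls\gamma-1$. So it has $b\gs\min\{p_{\gamma-2},p_{\gamma-1}+h\}$. The bar positions of $\sP$ are $p_{\gamma-1}$ and this minimum. Hence $\sP$ is $[\gamma-2,\gamma-1]$ or $[\gamma-1]^+$, has $\partial=0$, and is white.
\end{proof}

\subsection{Mesh vectors}

The \emph{type} of a letter consists of its $\partial$-value and its colour. Two types are \emph{adjacent} if their $\partial$-values differ by $1$. Among the upper letters we write $\bullet$ and $\circ$ for the black and white types with $\partial=0$, and $1,\dots,n$ for the grey types. Adjacency makes these the vertices of a tree, the Dynkin diagram $D_{n+2}$. They all occur, except for $\circ$ when $\gamma=0$: use row $0$, $\sR$ and $\sP$ if $\gamma\gs1$, and the singles $[j]^+$ if $\gamma=0$.

Suppose $\mu\neq\sQ,\sK,\sB$ is followed by another letter of the same type, and let $\mu^+$ be the next such letter. By Lemma~\ref{dom} this agrees with the notation in Theorem~\ref{main}. Define the \emph{mesh vector}
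\[
v_\mu=\tilde\mu+t\sum\tilde\la+t^2\tilde\mu^+,
\]
summing over the letters $\la$ between $\mu$ and $\mu^+$ whose type is adjacent to that of $\mu$.

For a type $\theta$ occurring among the upper letters, let $\nu$ be the first upper letter of type $\theta$. Define the \emph{head}
\[
H_\theta=t\sum\tilde\la+t^2\tilde\nu,
\]
summing over the upper letters $\la$ before $\nu$ of type adjacent to $\theta$. Putting $\sD=[\gamma,\gamma+2]$, we define
\begin{align*}
v_\sQ&=\tilde\sQ+t\tilde\sD+t\tilde\sK+t^2\tilde\sB+(1+t)H_1&&\text{if }\gamma\ls n-2,\\
v_\sK&=\tilde\sK+t\tilde\sB+H_1+H_\bullet&&\text{if }\gamma\ls n-1,\\
v_\sB&=\tilde\sB+t^{-1}H_\bullet+H_\circ&&\text{if }\gamma\gs1.
\end{align*}
Now $v_\mu$ is defined for all but $n+2$ letters: the exceptions are the last upper letter of each type, together with $\sB$ if $\gamma=0$. Each $v_\mu$ equals $\tilde\mu$ plus a combination of later letters. So the $v_\mu$ span a space $M_\tau$ of dimension $\frac12n(n+3)$, independent of $\tau$.

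\begin{eg}
Take $h=5$ and $\tau=(1)$, so that $\Pi=\{6,5,3\}$ and $\gamma=1$. The word is as follows.
{\small
\[
\begin{array}{c|cc|ccccccc}
&\sK&\sB&&\sN&\sR&&&&\sP\\
\la&(5,3,2,1)&(5,5,1)&(6,3,2)&(6,4,1)&(6,5)&(7,3,1)&(8,2,1)&(10,1)&(11)\\
a,b&3,5&5,5&3,6&4,6&5,6&3,7&3,8&5,10&6,11\\
\text{type}&1,\text{ white}&\circ&2&1&\bullet&2&2&1&\circ
\end{array}
\]}%
The mesh starting at $\sN$ gives $q^{-1}v_\sN=(6,4,1)+q(6,5)+q^2(7,3,1)+q^2(8,2,1)+q^3(10,1)$.
\end{eg}

The next result is proved in Sections~\ref{basesec} and~\ref{stepsec}.

\begin{propn}\label{span}
$M_\tau=V_{\tau,2}$ for every core $\tau$.
\end{propn}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{span}]
Put $w_\mu=q^{-\omega(\mu)}v_\mu$. We show that $w_\mu$ is the vector described in the theorem and that $(w_\mu,w_\mu)$ has degree at most $8$. Proposition~\ref{degree} then gives $w_\mu=\G(\mu)$. Since these vectors span $V_{\tau,2}$, every restricted partition in the block is accounted for.

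By Lemma~\ref{dom}, the dominance conditions in the theorem can be read as conditions on order in the word. By \eqref{form}, $(\sB,\sB)=(1+q^2)(1-q^4)$. Any other letter has norm $1+q^2$ if $h$ is one of its bar positions, and norm $1$ otherwise.

Suppose first that $\mu\neq\sQ,\sK,\sB$. Then $v_\mu$ does not involve $\sB$. We claim that $\omega(\mu)-\omega(\la)\in\{0,1\}$ for every $\la$ occurring in $v_\mu$, and that $\omega(\mu)-\omega(\mu^+)=1$ if $h$ is a bar position of $\mu^+$.
\begin{itemize}
\item If $\omega(\mu)=2$, then $\mu$ lies in a row $r>\gamma$, and $\mu^+$ precedes $\sB$. All the letters before $\sB$ have $\omega\gs1$, and those with a bar position $h$ have $\omega=1$.
\item If $\omega(\mu)=1$, then all later letters have $\omega\ls1$. Also $\mu^+$ is upper, so $\omega(\mu^+)=0$ if it has a bar position $h$.
\item If $\omega(\mu)=0$, then $\mu$ is upper with $a\gs h$. By Lemma~\ref{line}, later letters with $a<h$ have $\partial\gs\partial\mu+2$, and later letters with $a=h$ have $\partial\gs\partial\mu+1$. So $\omega=0$ throughout $v_\mu$, and $\mu^+$ has $a>h$.
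\end{itemize}
This proves the claim. So $w_\mu$ has the stated coefficients, and each of its terms contributes degree at most $8$ to the norm.

For the special vectors, note that $\omega(\sQ)=2$, $\omega(\sD)=\omega(\sK)=1$ and $\omega(\sB)=\omega(\sR)=\omega(\sP)=0$. By Lemma~\ref{line}, the upper letters before $\sR$ have $\omega=1$, and the letters after $\sR$ with $\partial=1$ have $\omega=0$. So Lemma~\ref{special} gives $\sD=S_2(\sQ,\sK)$ and
\[
H_1=q^3S_2(\sK,\sN)+q^5\sN,\quad H_\bullet=q^3S_1(\sB,\sR)+q^4\sR,\quad H_\circ=q^3S_1(\sB,\sR)+q^2S_1(\sR,\sP)+q^4\sP,
\]
where $S_1(\sB,\sR)=\sN+S_1(\sN,\sR)$ if $\gamma<n$. Substituting these gives the three formul\ae{} in the theorem. Every term contributes degree at most $8$ to the norm, except for $\sB$ and $\sN$ in $w_\sQ$. Together these two contribute
\[
q^4(1+q^2)(1-q^4)+(q^5+q^3)^2=q^4+2q^6+q^8.\qedhere
\]
\end{proof}

\section{The base case}\label{basesec}

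\standing{From now on we omit tildes: a letter appearing in a linear combination stands for its rescaled vector.}

\begin{propn}\label{base}
$M_\varnothing=V_{\varnothing,2}$.
\end{propn}

\begin{proof}
Here $\gamma=0$ and $p_j=h-j$. The letters $[r,j]$, $[j]^-$ and $[j]^+$ are the partitions $(h-r,h-j,j,r)$, $(h+j,h-j)$ and $(2h-j,j)$. The $n+2$ partitions $\sB$ and $[j]^+$ are not restricted, so $\dim V_{\varnothing,2}\ls\dim M_\varnothing$. It is therefore enough to show that every $v_\mu$ lies in $V$.

The upper letters are $[1]^-,\dots,[n]^-,[n]^+,\dots,[0]^+$ in that order, with $\partial[j]^\pm=j$. So the mesh vectors are
\[
\begin{array}{ll}
{[r,j]}+t[r,j-1]+t[r-1,j]+t^2[r-1,j-1]&(r\gs1,\ j\gs r+2),\\
{[r,r+1]}+t[r-1,r+1]+t[r-2,r]+t^2[r-2,r-1]&(2\ls r<n),\\
{[0,j]}+t[0,j-1]+t[j-1]^-+t^2[j]^-&(j\gs2),\\
{[j]^-}+t[j+1]^-+t[j+1]^++t^2[j]^+&(1\ls j<n),\\
{[n]^-}+t^2[n]^+.
\end{array}
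\]
The last of these is a multiple of $f_n$ applied to the core $(h+n,n)$.

For $1\ls r<n$, consider the core $\xi=(h-r-1,r)$. In increasing order of bar position, $\cP_{\xi,1}$ consists of $\xi\sqcup(h-j,j)$ for $j=n,\dots,r+2,r-1,\dots,0$, followed by $(h+r,h-r-1)$ and $(2h-r-1,r)$. Each has two addable $r$-nodes and no removable ones. So $qf_r$ sends their rescaled vectors to the sequence
\begin{gather*}
[r+1,j]+t[r,j]\quad(j=n,\dots,r+2),\qquad[j,r+1]+t[j,r]\quad(j=r-1,\dots,0),\\
[r]^-+t[r+1]^-,\qquad[r+1]^++t[r]^+.
\end{gather*}
By Theorem~\ref{wt1}, each term of this sequence plus $t$ times the next lies in $V$. As $r$ varies, this gives all the vectors in the first four families.

Finally take $\xi=(h-1)$. The last three partitions in $\cP_{\xi,1}$ are $(h-1,h-2,2)$, $(h,h-1)$ and $(2h-1)$, where the first is omitted if $n=1$. By \eqref{action}, $qf_0$ sends their rescaled vectors to
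\[
\sQ+t\sD,\qquad\sK+t\sB+(t+t^2)\sN,\qquad[1]^++t[0]^+.
\]
Since $H_1=t^2\sN$ and $H_\bullet=t\sN+t[1]^++t^2[0]^+$, the same argument gives $v_\sQ,v_\sK\in V$.
\end{proof}

\section{The inductive step}\label{stepsec}

\standing{In this section $\si,\tau,i,k,s$ and $f$ are as in Section~\ref{pairsec}, $\gamma=\Gamma(\si)$, and $\Pi(\si)=\{p_0>\dots>p_n\}$.}

\subsection{Regular pairs}\label{regsec}

\begin{propn}\label{regular}
If $(\si,\tau)$ is regular, then $fM_\si\subseteq M_\tau$.
\end{propn}

\begin{proof}
By Lemmas~\ref{refl} and~\ref{gaps}, $s$ takes each letter for $\si$ to the letter for $\tau$ with the same label $[r,j]$ or $[j]^\pm$. It reverses the order of two letters only if they have distinct $b$-values in the same cell, or lie in the same row and have $a$-values in the same cell.

By Lemma~\ref{gaps}(1), the first possibility means that some $p_r$ shares a cell with $g'+h$ for a positive first gap $g'$. The second means that $(p_r-h)^*$ shares a cell with some $p_j$. Then $p_r$ shares a cell with $p_j+h$ or with $2h-p_j$. In the latter case this cell does not contain $h$, by Lemma~\ref{gaps}(1), so $p_j<h$. Thus both possibilities lead to a pair as in Lemma~\ref{gaps}(2).

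If $(\si,\tau)$ is not critical, it follows that $s$ preserves the order of the letters, and hence their types by Lemma~\ref{shape}. Lemma~\ref{exc} then gives $fv_\mu=v_{s\mu}$ for every $\mu$. So assume that the pair is critical. Take $c=p_r$ as in Lemma~\ref{gaps}(2), write $(c+1-h)^*=p_j$, and put $d=j-r$.

\medskip\noindent\emph{The words.}
The letters $[r]^-$ and $[r,j]$ have consecutive $a$-values, so they are neighbours in row $r$. Call them $u_1,u_2$ in the order in which they occur. Row $r$ is immediately followed by the single $u_3$ with $(a,b)=(p_j,c+1)$. By Lemma~\ref{shape} and \eqref{beforeafter}, these three letters have $\partial$-values $d,d-1,d$.

The only changes of order caused by $s$ are that $u_1$ and $u_2$ are interchanged, and the single moves to just before row $r$. Call the three images $u_1',u_2',u_3'$ in their new order. By Lemma~\ref{shape}, their $\partial$-values are $d-1,d,d-1$, and all other letters keep their types. If $d=1$, then $u_1'=[r+1]^+$ has the same colour as $u_2$ and $u_3'$. So for two adjacent types $\theta,\theta'$, the triples have types $\theta,\theta',\theta$ and $\theta',\theta,\theta'$ respectively.

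Interchanging neighbouring upper letters whose $\partial$-values differ by at least $2$ does not affect any head or mesh vector. So we may move $u_3$ back next to $u_2$, and $u_1'$ forward next to $u_2'$. The two words now differ only by the braid move $u_1u_2u_3\to u_1'u_2'u_3'$.

\medskip\noindent\emph{The action of $f$.}
Let $\xi=\si+\sym c-\sym{c+1-2h}$. Then $u_1,u_2,u_3$ are, in some order, the partitions $\xi+\sym{x+1}-\sym x$ for $x=c-2h,\,c-h,\,c$. Each is obtained by adding an $i$-node to $\xi$. By Lemma~\ref{exc}, $\xi$ is a core. It has three addable $i$-nodes if $i\gs1$, and addable $0$-nodes in columns $1,h,h+1,2h,2h+1$ if $i=0$. In both cases there are just three ways to add one $i$-node. So $u_1,u_2,u_3$ are the only exceptional partitions, and $f$ acts as $s$ on all other letters.

By Lemma~\ref{dom}, the node added to $\xi$ moves to the right as we pass from $u_1$ to $u_3$. Likewise $u_1',u_2',u_3'$ are obtained from $s\xi$ by removing one node, which moves to the left. If $i\gs1$, all six letters have the same value of $\omega$, and \eqref{action} gives
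\begin{equation}\label{three}
fu_1=t^{-1}u_1'+u_2',\qquad fu_2=u_1'+u_3',\qquad fu_3=u_2'+tu_3'.
\end{equation}
If $i=0$, then showing only parts congruent to $0$ or $\pm1$, the two triples are
\[
(2h-1,h-1,1),\ (2h-1,h),\ (2h,h-1)\quad\text{and}\quad(2h,h+1,1),\ (2h+1,h,1),\ (2h+1,h+1).
\]
Here $\omega(u_1)=1$ and the other five have $\omega=0$, and \eqref{action} gives
\begin{align*}
fu_1&=t^{-1}u_1'+u_2',\\
fu_2&=(1+t^{-1})u_1'+u_2'+(1+t)u_3',\\
fu_3&=u_1'+(1+t)u_2'+(t+t^2)u_3'.
\end{align*}
So in both cases \eqref{three} holds modulo the mesh vector $T=u_1'+tu_2'+t^2u_3'\in M_\tau$.

\medskip\noindent\emph{The meshes.}
By \eqref{three}, $f$ sends the mesh vector $u_1+tu_2+t^2u_3$ to a multiple of $T$. Any other mesh vector or head which involves the triple does so in one of six ways.
\[
\begin{array}{lll}\hline
\text{mesh or head}&\text{terms in the triple}&\text{image modulo }T\\\hline
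\text{type $\theta$, ending in the triple}&t^2u_1&tu_1'+t^2u_2'\\
\text{type $\theta$, starting in the triple}&u_3&u_2'+tu_3'\\
\text{type $\theta'$, ending in the triple}&tu_1+t^2u_2&t^2u_1'\\
\text{type $\theta'$, starting in the triple}&u_2+tu_3&u_3'\\
\text{another type adjacent to $\theta$}&tu_1+tu_3&tu_2'\\
\text{another type adjacent to $\theta'$}&tu_2&tu_1'+tu_3'\\\hline
\end{array}
\]
In each line, the last column is exactly the contribution of the new triple to the corresponding mesh vector or head for $\tau$. So modulo $T$, the map $f$ takes mesh vectors to mesh vectors and each head to the head of the same type. It also preserves the labels of the lower letters, so it takes $v_\sQ,v_\sK,v_\sB$ to their counterparts modulo $T$.
\end{proof}

\subsection{Singular pairs}

\begin{propn}\label{singular}
If $(\si,\tau)$ is singular, then $fM_\si\subseteq M_\tau$.
\end{propn}

\begin{proof}
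Here $p_{\gamma+1}=h-1$. Special partitions without a subscript refer to $\si$. Thus $\sK,\sB,\sN$ are obtained by inserting $(h,h-1,1)$, $(h,h)$, $(h+1,h-1)$ into $\si$. Their labels are $[\gamma,\gamma+1]$, $[\gamma]^-$, $[\gamma+1]^-$. The three letters for $\tau$ with these labels, in word order, are
\[
\sB_\tau=\si\sqcup(h,h,1),\qquad\sN_\tau=\si\sqcup(h+1,h-1,1),\qquad\sR_\tau=\si\sqcup(h+1,h).
\]
(We use the name $\sN_\tau$ even if $\Gamma(\tau)=n$.) For any other letter $\la$ for $\si$, let $\la'$ be the letter for $\tau$ with the same label, and extend this notation linearly.

For $1\ls j<n-\gamma$, put $x_{-j}=[\gamma+1,\gamma+1+j]$ and $y_{-j}=[\gamma,\gamma+1+j]$. For $1\ls j\ls\gamma+1$, take $y_j$ as in Lemma~\ref{line}, and let $x_j$ be the letter immediately before it; this is the letter obtained by replacing the index $\gamma$ with $\gamma+1$, and it has $a=h-1$. Then $\partial x_j=|j|$ and $\partial y_j=|j-1|$. The two words are
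\[
A\ \ \cdots x_{-2}\,x_{-1}\ \ \cdots y_{-2}\,y_{-1}\,\sK\,\sB\ \ \sN\ \ Z
\qquad\text{and}\qquad
A'\ \ \cdots x'_{-2}\,x'_{-1}\,\sB_\tau\ \ \cdots y'_{-2}\,y'_{-1}\,\sN_\tau\,\sR_\tau\ \ Z',
\]
where $A$ consists of the rows $r\gs\gamma+2$, and $Z$ consists of the letters with $b>h+1$. The map $\la\mapsto\la'$ preserves order. So by Lemma~\ref{shape} it preserves $\partial$, and interchanges black and white.

Put $\pi_j=x_j+ty_j$ for $j\neq0$. By \eqref{sing} and \eqref{action},
\begin{gather*}
fy_j=y_j'+\pi_j',\qquad f\sK=\sB_\tau+(1+t)\sN_\tau,\\
f\sB=\sB_\tau+(1-t^2)\sR_\tau,\qquad f\sN=\sN_\tau+t\sR_\tau,
\end{gather*}
and $f\la=\la'$ for all other letters $\la$. If we also put
\[
\pi_0=\sK+t\sB+(t+t^2)\sN,\qquad\pi_0'=\sB_\tau+(1+t)\sN_\tau+t\sR_\tau,
\]
then $f\pi_j=(1+t)\pi_j'$ for every $j$.

\medskip\noindent\emph{The vectors starting at $x_j$ or $\sK$.}
By Lemma~\ref{line}, the letters of $Z$ before $x_1$ have $\partial\gs2$, and for $j\gs1$ the letters between $y_j$ and $x_{j+1}$ have $|\partial-j|\gs2$. In particular, for $\si$ we have $H_1=t^2\sN$ and $H_\bullet=t\sN+t\pi_1$. For $\tau$ we have $H_\bullet=t\sN_\tau+t^2\sR_\tau$ and $H_\circ=t\sN_\tau+t\pi_1'$, and $H_1=ty'_{-1}+t^2\sN_\tau$ if $\gamma\ls n-2$.

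It follows that the vectors $\pi_j+t\pi_{j+1}$ are precisely $v_\sK$ (for $j=0$) and the $v_{x_j}$, where $x_{-1}=\sQ$. In the same way, the vectors $I_j=\pi_j'+t\pi_{j+1}'$ are $v_{\sB_\tau}$ and the $v_{x_j'}$, where $x_{-1}'=\sK_\tau$. So $I_j\in M_\tau$, and $f(\pi_j+t\pi_{j+1})=(1+t)I_j$.

\medskip\noindent\emph{The other vectors.}
We use Lemma~\ref{line} to see which $y_l$ with $l>0$ occur in a mesh vector $v_\mu$. Put $d=\partial\mu$.
\begin{itemize}
\item Suppose $\mu$ is $\sN$, or $y_j$ with $j<0$, or a letter of $Z$ with $a<h-1$. An occurrence of $y_l$ requires $l\gs d$. But then $x_d$ has the same type as $\mu$, and lies between $\mu$ and $y_l$. So none occur.
\item If $\mu$ has $a>h$, then every later $y_l$ has $\partial\gs d+2$, so none occur.
\item If $\mu=y_j$ with $j\gs1$, then $\mu^+$ has $a>h$ and follows $y_{j+1}$. So $v_\mu$ contains $y_j+ty_{j+1}$, and no other $y_l$.
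\end{itemize}
Similarly, $\sP$ follows $y_2$ when $\gamma\gs1$, so $H_\circ$ contains $ty_2$ and no other $y_l$.

Hence $fv_\mu=v_{\mu'}+I_j$ if $\mu=y_j$ with $j\neq-1$. Also $fv_\mu=v_{\mu'}$ if $\mu$ is a letter of $Z$ other than the $x_j$ and $y_j$, or a letter of $A$ other than its last letter $z=[\gamma+2,\gamma+3]$. At most four vectors remain. Writing $w$ for the part of $v_\mu$ lying in $Z$, the formul\ae{} for $f$ give the following.
\[
\begin{array}{cll}\hline
\mu&v_\mu&fv_\mu\\\hline
z&z+tx_{-2}+ty_{-1}+t^2\sK&z'+tx'_{-2}+tx'_{-1}+t^2\sB_\tau+(1+t)(ty'_{-1}+t^2\sN_\tau)\\
y_{-1}&y_{-1}+t\sK+t\sN+w&(y'_{-1}+t\sN_\tau+w')+I_{-1}\\
\sN&\sN+w&\sN_\tau+t\sR_\tau+w'\\
\sB&\sB+(1+t)\sN+w&\bigl(\sR_\tau+(w-\pi_1)'\bigr)+I_0+I_1\\\hline
\end{array}
\]
In the last line $w-\pi_1=H_\circ-t\sN$, so that $fw=(1+t)\pi_1'+(w-\pi_1)'+t\pi_2'$. The four images are $v_{\sQ_\tau}$, $v_{y'_{-1}}+I_{-1}$, $v_{\sN_\tau}$ and $v_{\sR_\tau}+I_0+I_1$, all of which lie in $M_\tau$.
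\end{proof}

\begin{proof}[Proof of Proposition~\ref{span}]
We use induction on $|\tau|$, starting from Proposition~\ref{base}. If $\tau\neq\varnothing$, then by Lemma~\ref{refl}(3) there is a pair $(\si,\tau)$ with $|\si|<|\tau|$. By Propositions~\ref{regular} and~\ref{singular},
\[
V_{\tau,2}=fV_{\si,2}=fM_\si\subseteq M_\tau.
\]
Both ends have dimension $\frac12n(n+3)$, so they are equal. This also completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
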